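# Frequency dissemination below the fiber delay limit using two group velocities

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We show theoretically that the noise left by the propagation delay in a compensated fiber link can be cancelled from the two ends, if two channels of different group velocity sense the same perturbation. For uniformly distributed noise, the best known low-frequency rejection factor, $(\omega\tau)^2/12$, becomes $(\omega\tau)^6/25200$, where $\omega$ is the angular Fourier frequency and $\tau$ the one-way delay. With $m$ channels the factor is of order $(\omega\tau)^{4m-2}$. We derive the optimal constant for any noise profile and show that it can be reached in real time. The price is an amplification of the noise that the channels do not share. For an 86 km link with two wavelengths 80 nm apart and shot-noise-limited detection, the calculated gain is 24 dB.

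PACS: 06.20.-f, 06.30.Ft, 42.62.Eh, 42.81.-i

---

Optical clocks are now compared over 1350 km of fiber with an uncertainty of $2\times10^{-18}$ [1], and the best lasers reach an instability of $7\times10^{-18}$ within a few seconds [2]. In the comparison of Ref. [1] the link, because of its length, is the dominant noise source at short integration times. Reducing this noise is important for relativistic geodesy and for tests of fundamental physics with distant clocks.

Daussy *et al.* [3] sent a 100 MHz reference through 86 km of urban fiber with an instability of $1.2\times10^{-14}$ at 1 s and $10^{-17}$ at one day, and noted that the round-trip delay restricted their control bandwidth. Microwave transfer has since passed $10^{-18}$ at one day [4]. Transfer of the optical carrier [5, 6] has reached the $10^{-21}$ range over 2067 km [7]. In optical links the delay sets the short-term limit. Williams, Swann and Newbury [8] showed that round-trip compensation leaves a fraction $(\omega\tau)^2/3$ of the fiber noise spectrum when the noise is uniformly distributed. Two-way comparison and post-processing lower this to $(\omega\tau)^2/12$ [9–11]. McLemore *et al.* [12] recently obtained the same factor in real time, and a smaller one for localized noise. Repeater stations [13] and hollow-core fiber [14] shorten the delay or reduce the noise. None of these methods changes the $\omega^2$ law for noise spread along the link.

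Here we prove that a second group velocity changes this law to $\omega^6$, with no equipment along the route, and that each further velocity gains another factor of order $(\omega\tau)^4$. The channels may be wavelengths, spatial modes or cores. Several ingredients are known. Differences of group velocity have been used to locate disturbances in fiber sensors [15, 16]. Two colors have been combined to remove refractive errors in ranging [17] and thermal drift in one-way links [18]. Our simplest combination is a Richardson extrapolation [19] to zero transit time. To our knowledge, the cancellation of the delay noise by this means and the resulting limit are new. The work is theoretical, and we report no measurement.

We use the distributed noise model of Ref. [8], extended to $m$ uncoupled bidirectional channels. Phases are divided by the carrier angular frequency, so that all channels are expressed in units of time, and we write $s=i\omega$. Let $y\in[0,1]$ be the distance from the user end in units of the link length, and $u(y)$ the Fourier component of the delay perturbation per unit $y$. Channel $j$ has a transit time $\tau_j$ and a sensitivity $\kappa_j>0$ to this perturbation, with $\kappa_1=1$. The $\tau_j$ are distinct, and the velocities and sensitivities are uniform along the link. The reference at the sender defines the time scale, and the user has an oscillator of arbitrary phase $\theta$. The beat notes at the user and at the sender then have the phases

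$$F_j=-\theta+\kappa_j\int_0^1 u\,e^{-s\tau_jy}dy,\qquad B_j=e^{-s\tau_j}\theta+\kappa_j\int_0^1 u\,e^{-s\tau_j(1-y)}dy. \tag{1}$$

Setting $p_j=F_j$ and $p_{-j}=-e^{s\tau_j}B_j$ puts these $2m$ signals in a single form:

$$p_l=-\theta+g_l\int_0^1 u\,e^{-s\sigma_ly}dy,\qquad \sigma_{\pm j}=\pm\tau_j,\quad g_{\pm j}=\pm\kappa_j. \tag{2}$$

Any linear time-invariant scheme that uses these signals delivers a phase $X=\theta+\sum_l c_l(s)p_l$. This includes feedback loops, multiple passes and post-processing, because the phase shifts applied at the terminals are themselves combinations of the $p_l$. A true transfer must not rely on the user's oscillator, so $X$ must be independent of $\theta$. Hence

$$\sum_l c_l=1,\qquad X=\int_0^1K(y)\,u(y)\,dy,\qquad K(y)=\sum_l c_l\,g_l\,e^{-s\sigma_ly}. \tag{3}$$

A fluctuation of the reference itself is passed on with the gain $\sum_l c_le^{-s\sigma_l}$, which is 1 at $\omega=0$.

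We take the noise to be uncorrelated in position, with a profile $\rho(y)\ge0$ of unit integral. If $S(\omega)$ is the free-running one-way spectrum of channel 1, the residual spectrum is

$$S_X=S\,\|K\|^2,\qquad \|K\|^2=\int_0^1|K|^2\rho\,dy.$$

For one channel and uniform noise, minimizing this quadratic form in the two coefficients gives

$$S_X=S\,\frac{1-\mathrm{sinc}^2\,\omega\tau}{2\,(1+\mathrm{sinc}\,2\omega\tau)}\simeq\frac{(\omega\tau)^2}{12}\,S, \tag{4}$$

where $\mathrm{sinc}\,\alpha=(\sin\alpha)/\alpha$. The result of Refs. [9–12] is therefore the best that one channel allows at low frequency.

A first scheme, for clock comparisons, shows how a second channel helps. Let $\bar y$ be the centroid of $\rho$, and put $x=y-\bar y$. In each channel we form the two-way signal

$$r_j=\tfrac12\left(e^{s\tau_j\bar y}p_j+e^{-s\tau_j\bar y}p_{-j}\right)=-\theta\cos(\omega\tau_j\bar y)-i\kappa_j\int_0^1u\,\sin(\omega\tau_jx)\,dy. \tag{5}$$

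At low frequency the error in $r_j$ is $-s\,a_j\int xu\,dy$, with $a_j=\kappa_j\tau_j$. One channel cannot distinguish this term from a change of $\theta$. Two channels can, because they see the same $\theta$ with different values of $a_j$. For $a_1\ne a_2$ we choose

$$w_1=\frac{a_2}{a_2-a_1},\qquad w_2=-\frac{a_1}{a_2-a_1},\qquad C=\sum_jw_j\cos(\omega\tau_j\bar y),$$

and estimate $-\theta$ by $(w_1r_1+w_2r_2)/C$. The kernel is then exactly

$$K=-\frac{i}{C}\,\frac{a_1a_2}{a_2-a_1}\,\omega x\,\big[\mathrm{sinc}(\omega\tau_1x)-\mathrm{sinc}(\omega\tau_2x)\big].$$

Since $\mathrm{sinc}\,\alpha=\int_0^1\cos(\alpha t)\,dt$ and $|\cos\alpha t-\cos\beta t|\le t^2|\alpha^2-\beta^2|/2$, we have $|\mathrm{sinc}\,\alpha-\mathrm{sinc}\,\beta|\le|\alpha^2-\beta^2|/6$. Therefore

$$|K(y)|\le\left|\frac{a_1a_2(\tau_2^2-\tau_1^2)}{a_2-a_1}\right|\frac{|\omega x|^3}{6\,|C|}. \tag{6}$$

This bound holds at every point of the fiber. The cancellation thus requires no assumption on the location, correlations or statistics of the noise.

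Equation (6) gives a simple bound over a wide band. Take uniform noise, equal sensitivities and $\tau_1<\tau_2$. With $\alpha_j=\omega\tau_j/2$,

$$C=\frac{\alpha_1\alpha_2}{\alpha_2-\alpha_1}\int_{\alpha_1}^{\alpha_2}\frac{\cos\alpha+\alpha\sin\alpha}{\alpha^2}\,d\alpha .$$

The numerator of the integrand increases from 1 on $[0,\pi/2]$, so $C\ge1$ for $0<\omega\tau_2\le\pi$. Let $\tau$ be the mean transit time and $\delta=2(a_2-a_1)/(a_2+a_1)$ the contrast between the channels. Add an independent detection noise of spectrum $N$ to each of the four beat notes. Using $\int x^6dy=1/448$, $\tau_1\tau_2(\tau_1+\tau_2)\le2\tau^3$ and $w_1^2+w_2^2=2/\delta^2+1/2$, we obtain

$$S_X\le\frac{(\omega\tau)^6}{4032}\,S+\left(\frac1{\delta^2}+\frac14\right)N,\qquad 0<\omega\tau_2\le\pi. \tag{7}$$

Even at $\omega\tau=\pi/2$, the bandwidth limit of a conventional loop, the first term is $3.7\times10^{-3}S$. The single-channel optimum (4) is $0.30\,S$ at this frequency.

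We now determine the best possible rejection with $m$ channels, leaving detection noise aside for the moment. Put $n=2m-1$ and

$$Q=\sum_{j=1}^m\frac{1}{a_j\prod_{i\ne j}(\tau_j^2-\tau_i^2)},$$

and suppose that $Q\ne0$. Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for the weight $\rho$. Our main result is that, as $\omega\to0$,

$$\boxed{\;\min S_X=S(\omega)\,\frac{\|\pi_n\|^2}{(n!\,Q)^2}\;\omega^{4m-2}\,\big[1+O(\omega^2)\big]\;} \tag{8}$$

where the minimum is over all schemes (3). The same expression is attained by a stable causal correction applied at the sender.

For equal sensitivities, $Q$ is the divided difference of $v^{-1/2}$ at the points $v=\tau_j^2$. The mean value theorem for divided differences gives

$$|Q|=4^{1-m}\binom{2m-2}{m-1}\tau^{-n}$$

for some $\tau$ between the smallest and largest transit times, so $Q$ never vanishes. For uniform noise, $\pi_n$ is a shifted Legendre polynomial, with $\|\pi_n\|=(n!)^2/[(2n)!\sqrt{2n+1}]$ [20]. The rejection factors for one, two and three channels are then

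$$\frac{(\omega\tau)^2}{12},\qquad\frac{(\omega\tau)^6}{25200},\qquad 7.1\times10^{-10}\,(\omega\tau)^{10}. \tag{9}$$

To prove Eq. (8), introduce the moments $M_k=\sum_lc_lg_l\sigma_l^k$, so that

$$K(y)=\sum_{k\ge0}\frac{d_k\,y^k}{k!},\qquad d_k=(-s)^kM_k .$$

The $2m$ nodes $\sigma_l$ are distinct. By the invertibility of the Vandermonde matrix, choosing the $c_l$ is equivalent to choosing $M_0,\dots,M_n$. Let $P$ be the part of $K$ of degree at most $n$. In what follows $\omega\tau_{\max}\le1$, and $A$ denotes constants that depend on the $\tau_j$, the $\kappa_j$ and $\rho$, but not on $\omega$ or the $c_l$. All norms on the polynomials of degree at most $n$ are equivalent, so $|d_k|\le A\|P\|$ for $k\le n$.

For $k>n$, $M_k$ is a linear combination of the $M_{k'}$ with $k'\le n$, with coefficients bounded by $A\tau_{\max}^k$. Because the nodes are symmetric about zero, only indices $k'$ of the same parity as $k$ occur, and so $k-k'\ge2$. Hence $|d_k|\le A\tau_{\max}^k\,\omega^2\|P\|$, and summing the series gives

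$$\|K-P\|\le A\,\omega^2\|P\|. \tag{10}$$

Next let $q(\sigma)=\sum_{k\le n}q_k\sigma^k$ be the polynomial with $q(\sigma_l)=1/g_l$. It is odd, since the data are odd. The polynomial $q(\sigma)/\sigma$ in the variable $\sigma^2$ takes the value $1/a_j$ at $\tau_j^2$, so Lagrange's formula gives $q_n=Q$. The constraint in Eq. (3) becomes $\sum_kq_kM_k=1$, or

$$Q\,d_n+\sum_{k<n,\ k\ \mathrm{odd}}q_k\,(-s)^{n-k}d_k=(-s)^n. \tag{11}$$

It follows that $|Qd_n|\ge\omega^n-A\omega^2\|P\|$. Since $\pi_n$ is orthogonal to all polynomials of lower degree, we also have $\|P\|\ge|d_n|\,\|\pi_n\|/n!$. Combining these two inequalities,

$$\|P\|\,(1+A\omega^2)\ge\frac{\omega^n\|\pi_n\|}{n!\,|Q|}.$$

Together with Eq. (10), this is the lower bound in Eq. (8).

For the upper bound, choose

$$M_k=\lambda(s)\,(-s)^{n-k}\,\frac{\pi_n^{(k)}(0)}{n!},\qquad 0\le k\le n, \tag{12}$$

which makes $P=\lambda(-s)^n\pi_n/n!$. Equation (11) fixes $1/\lambda=Q+O(s^2)$, and Eq. (10) then gives Eq. (8). The resulting $c_l$ are rational functions of $s$ with real coefficients and no pole at $s=0$.

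It remains to realize this optimum in real time. The user returns on channel $j$ part of the signal received on channel $i$, and the sender measures the round-trip phase

$$R_{ij}=e^{-s\tau_j}F_i+B_j=e^{-s\tau_j}(p_i-p_{-j}),$$

which does not contain $\theta$. These probe signals are left uncorrected. A separate tone on channel 1 receives a correction $\phi$ at the sender and arrives with the phase $\theta+p_1+e^{-s\tau_1}\phi$. It equals $X$ if

$$\phi=e^{s\tau_1}\sum_lc_l\,(p_l-p_1).$$

The differences needed here are

$$p_{-j}-p_1=-e^{s\tau_j}R_{1j},\qquad p_j-p_1=e^{s\tau_1}(R_{j1}-R_{11}).$$

Thus $\phi=\sum H_{ij}(s)R_{ij}$, a sum over $2m-1$ round trips in which each $H_{ij}$ is analytic at $s=0$ with real Taylor coefficients.

Now fix $n+1$ distinct positive delays $T_k$, all longer than the processing latency. Replace each $H_{ij}$ by the filter $\sum_kh_ke^{-sT_k}$ that has the same Taylor coefficients up to order $n$. The real weights $h_k$ exist, again by solving a Vandermonde system. These filters are causal, and they are stable because they have finite memory and close no loop. The kernels of the $R_{ij}$ are bounded, so the replacement changes $K$ by $O(s^{n+1})$. Hence

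$$K=(-s)^n\left[\frac{\pi_n(y)}{n!\,Q}+sE(y)+O(s^2)\right]$$

uniformly in $y$, with $E$ real. As $s$ is imaginary, $E$ does not contribute to $|K|^2$ at relative order $\omega$. This completes the proof of Eq. (8). Like any predictor, the filters can amplify noise near and above the inverse delay, and we claim no increase of the real-time bandwidth.

The two-channel correction has a simple interpretation. Taking $c_{\pm j}=w_j/2$ gives

$$\phi=-\tfrac12\,e^{2s\tau_1}R_{11}+\tfrac12\,w_2\,e^{s\tau_1}\left(e^{s\tau_1}R_{21}-e^{s\tau_2}R_{12}\right). \tag{13}$$

The first term is the usual half round-trip correction. The second is, apart from small time shifts, the signal of a Sagnac loop that goes out on one channel and returns on the other. The kernel is $-\sum_jw_j\kappa_j\sinh(s\tau_jy)$. For uniform noise, equal sensitivities and close velocities, it leaves $(\omega\tau)^6S/63$ without any knowledge of the profile. The optimal filters (12) have the same gains at zero frequency and lower this by a further factor of 400.

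In post-processing, no Fourier frequency is out of reach. Take equal sensitivities, an infinite bounded sequence of distinct transit times, and any fixed $\omega\ne0$. Then the minimum of $\|K\|$ tends to zero as $m\to\infty$. If it did not, $K\mapsto\sum_lc_l$ would be a bounded linear functional on the span of the exponentials. By the Riesz theorem there would be an $h\in L^2(\rho)$ with

$$\int_0^1h\,e^{-s\sigma y}\rho\,dy=\pm1\quad\text{at}\quad\sigma=\pm\tau_j .$$

The left side is an entire function of $\sigma$. It equals 1 on a set with an accumulation point, so it equals 1 everywhere, which contradicts the value $-1$.

In practice the gain will be set by noise that the channels do not share, and the weights should be chosen accordingly. In the two-way scheme, put $w_{1,2}=\tfrac12\pm\xi$. Let

$$D=S\,\omega^2\left(\frac{a_1+a_2}{2}\right)^2\int_0^1x^2\rho\,dy$$

be the delay limit of a single channel with the mean value of $a_j$. To leading order in $\omega\tau$, Eq. (5) gives $S_X=D(1-\xi\delta)^2+N(\tfrac14+\xi^2)$. The minimum occurs at $\xi=\delta D/(N+\delta^2D)$ and is

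$$S_X=\frac N4+\frac{D}{1+\delta^2D/N}. \tag{14}$$

With this choice at each frequency, the result is always below the value $D+N/2$ of that single channel. The gain is large when $N\ll\delta^2D$.

The contrast need not be known precisely. A relative error $\eta$ on the nulling value $\xi=1/\delta$ leaves only $\eta^2D$. Moreover, the difference of the two signals $r_j/\cos(\omega\tau_j\bar y)$ is free of $\theta$, so $\xi$ can be fitted by regression on the link data. The relative timing of the channels must be accurate to a small fraction of $|\delta|\tau$.

As an application, consider an 86 km link with $\tau=0.42$ ms, carrying light at 194 THz. We adopt the free-running instability of $3\times10^{-14}$ at 1 s reported in Ref. [3] and model it as uniformly distributed white frequency noise. The single-channel limit is then $D=3.9\times10^{-5}$ rad²/Hz. Two wavelengths 80 nm apart, in a fiber with a dispersion of 17 ps/(nm km), have $\delta\simeq3\times10^{-4}$ if their sensitivities are equal. The shot noise for a received power of 10 µW is $N=1.3\times10^{-14}$ rad²/Hz.

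Equation (7) then gives $S_X\le1.5\times10^{-7}$ rad²/Hz up to 100 Hz, which is 24 dB below the single-channel limit. In a 10 Hz measurement bandwidth, the corresponding contribution to the modified Allan deviation at 1 s falls from $6\times10^{-18}$ to $4\times10^{-19}$. Velocity differences above 1% have been obtained between fiber modes [16]. With $\delta=10^{-2}$ and the other parameters unchanged, the calculated gain below 10 Hz is 55 dB.

These figures are limits of the model, and three effects can reduce them.

First, two wavelengths must be tied to a common time scale at each end, and the noise of that connection adds to $N$. A gain of 3 dB requires $N=\delta^2D$, which is $3.5\times10^{-12}$ rad²/Hz in the example. This is a severe requirement. It relaxes as the cube of the length, to $6\times10^{-9}$ rad²/Hz for 1000 km without repeaters. Two modes or cores can share a single laser. The detection floor of the 100 MHz system of Ref. [3] lies far above $D$, so the benefit is for optical carriers.

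Second, the channels may not sense exactly the same perturbation. If each has an independent noise $\varepsilon S$ with the same profile, then for small $\delta$ the noise $N$ in Eq. (14) is replaced by $N+2\varepsilon D$, and the gain cannot exceed $1+\delta^2/2\varepsilon$. Variations of the contrast along the link lie outside our model and will also limit the gain.

Third, strain and temperature generally have different sets of sensitivities, which also affect the value of $\delta$. By Eq. (5), several kinds of perturbation are cancelled together if $\sum_jw_j=1$ and $\sum_jw_j\kappa_j\tau_j=0$ for each kind. This generically requires one more channel than there are kinds.

We have shown that the $\omega^2$ delay limit of a fiber link results from using a single group velocity. With $m$ velocities that sense a common perturbation, the optimal rejection is given by Eq. (8), is of order $(\omega\tau)^{4m-2}$, and can be reached by a real-time correction at the sender. This improves on the best previous limit [12] in its dependence on frequency. It does not establish a new measured stability, and it does not remove the non-reciprocal drifts that usually determine the floor at one day.

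A natural next step is to measure, on a deployed fiber, the coherence between the conventional residual and the Sagnac signal in Eq. (13). This quantity gives directly the fraction of the delay noise that can be removed. The method should be most useful on long spans where repeater stations cannot be installed, and where a quieter link would let distant optical clocks be compared at their own stability after a shorter integration time.
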